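\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\s}[1]{{\mathbb S}^{#1}}
\newcommand{\cp}[1]{{\C\mathbb P}^{#1}}
\newcommand{\mcz}{\mathcal Z}
\newcommand{\ed}{{\rm d}}
\newcommand{\FS}{g_{\rm FS}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}
\title{Superminimal Surfaces of Negative Curvature:\\ A Conformal Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caniato conjectured that, for $n\geq 3$, every closed Riemann surface of sufficiently large genus admits a linearly full branched superminimal immersion into $\s{2n}$ with negative curvature away from the branch points. The twistor fibration is used to disprove this for every $n$, with an open set of counterexamples in every genus $g\geq 2$. The obstruction is a degree bound for nonpositively curved holomorphic curves in $\cp{N}$, to which pairs of pants with short boundary contribute nothing. All constants are independent of the genus. In contrast, all surfaces with a given lower bound on the systole admit negatively curved holomorphic immersions into a single projective space.
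\end{abstract}

\tableofcontents

\section{Introduction}
We show that if a closed Riemann surface can be cut into pairs of pants along short hyperbolic geodesics, then each of its linearly full branched superminimal immersions into $\s{2n}$ has a regular point where the Gauss curvature exceeds a positive constant. This constant and the meaning of ``short'' depend only on $n$. It follows that Caniato's negative curvature conjecture (\cite{can1}, Conjecture 1.3) fails for every $n\geq 3$ and in every genus $g \geq 2$. The counterexamples include an open subset of moduli space, and they can be chosen with systole bounded below independently of the genus.

The conjecture combines two kinds of existence theorem. Bryant \cite{bryant} for $n=2$, and Hano \cite{hano} for all $n\geq 2$, realized every closed Riemann surface as a linearly full superminimal surface in $\s{2n}$. On the other hand, Yau's question whether a sphere contains a closed minimal surface of negative curvature (\cite{yau}, Problem 101) was answered in high dimensions by Ancona, Labourie, Roig-Sanchis and Toulisse \cite{alrt}, and in $\s{4}$ by Caniato \cite{can2}. Neither of the latter constructions prescribes the conformal type. The closest earlier obstructions are in \cite{can1}: nonpositive curvature is impossible for closed superminimal surfaces in $\s{4}$, and in $\s{2n}$ it forces the degree to be at most a constant times $g-1$.

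Our main estimate replaces $g-1$ in this bound by the Euler characteristic of only a part of the surface. One cuts along short geodesics and discards all pieces that have genus at most one and boundedly many boundary circles. When nothing is left, the degree is zero. The twistor fibration reduces the estimate to one for holomorphic curves in $\cp{N}$. There, the rescaling method of Brody \cite{brody} and Zalcman \cite{zalcman}, combined with Calabi's theorem that no such curve is flat \cite{calabi53}, gives a Schwarz lemma. An averaging argument on the universal cover then deals with all the discarded pieces at once, which is what makes the constants independent of the genus.

The estimate also shows that the conformal type cannot be prescribed in Mohsen's construction \cite{mohsen} of negatively curved curves in a fixed $\cp{N}$. In the last section we prove that, for holomorphic curves, short geodesics are the only reason why the dimension cannot be bounded. We do not decide whether $\s{6}$ contains even one closed superminimal surface of negative curvature, a question raised in \cite{can2}.

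\section{Superminimal surfaces and the fibration $\mcz_n\to\s{2n}$}\label{sec:twistor}
Riemann surfaces are connected and spheres have radius one. A branched minimal immersion is a nonconstant weakly conformal harmonic map. It is \emph{linearly full} if its image lies in no proper linear subspace. Let $(\,,\,)$ be the complex bilinear extension of the inner product of $\R^{2n+1}$.

\begin{defn}
A branched minimal immersion $\phi:\Sigma\to\s{2n}$ is \emph{superminimal} if $(\partial_z^j\phi,\partial_z^k\phi)=0$ for all $j,k\geq 1$ and every local holomorphic coordinate $z$.
\end{defn}

We normalize the Fubini--Study metric so that a holomorphic map $F$ into $\cp{N}$, with local holomorphic lift $f$ to $\C^{N+1}\setminus\{0\}$, satisfies
\begin{equation}\label{eq:metric}
F^*\FS=\lambda\,|\ed z|^2,\qquad \lambda=\partial_z\partial_{\bar z}\log|f|^2 .
\end{equation}
A closed curve then has area $\pi\deg F$. Where $\lambda>0$, the Gauss curvature is
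\begin{equation}\label{eq:curv}
K_F=-\frac{2}{\lambda}\,\partial_z\partial_{\bar z}\log\lambda .
\end{equation}

The twistor space $\mcz_n$ consists of the isotropic $n$-planes $P\subset\C^{2n+1}$. The orthogonal complement of $P\oplus\overline P$ is spanned by a real unit vector $x$, whose sign is fixed by the orientation. The twistor fibration is the map $\varpi:\mcz_n\to\s{2n}$ sending $P$ to $x$. A tangent vector at $P$ is a linear map $P\to \C x\oplus\overline P$, and it is \emph{horizontal} if its image lies in $\C x$. We regard $\mcz_n$ as a submanifold of $\cp{N_n}$, where $N_n=\binom{2n+1}{n}-1$, by the Pl\"ucker embedding.

We use the following form of the twistor correspondence, which goes back to Calabi \cite{calabi67} and Barbosa \cite{barbosa}; see \cite{can1} for this statement. \emph{For every linearly full branched superminimal immersion $\phi:\Sigma\to\s{2n}$ of a closed Riemann surface there is a unique horizontal holomorphic map $F:\Sigma\to\mcz_n$ with $\varpi\circ F=\pm\phi$.} The degree $\deg\phi$ is the degree of $F$ with respect to the ample generator of ${\rm Pic}(\mcz_n)$. The Pl\"ucker line bundle is the square of this generator, so the degree of $F$ in $\cp{N_n}$ is
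\begin{equation}\label{eq:degrees}
\deg F=2\deg\phi .
\end{equation}

The next fact is also standard. We include the calculation to fix the constants.

\begin{lem}\label{lem:twistor}
The metric induced by $\phi$ is $2F^*\FS$. In particular $\phi$ and $F$ have the same branch points, and $K_F=2K_\phi$ elsewhere.
\end{lem}
\begin{proof}
Let $P(t)$ be a horizontal path with unitary frame $e_1,\ldots,e_n$, and let $x=\varpi(P)$. Then $\dot e_a\equiv c_a x$ modulo $P$, and $|\dot P|^2=\sum|c_a|^2$ in the Fubini--Study metric. Differentiating $(e_a,x)=0$ gives $(e_a,\dot x)=-c_a$. Since $\dot x$ is real and lies in $P\oplus\overline P$, we get $|\dot x|^2=2\sum|c_a|^2$.
\end{proof}

\section{A Schwarz lemma for curves in $\cp{N}$}\label{sec:schwarz}
Let $\D$ be the unit disc. On any Riemann surface covered by $\D$, let $h$ denote the complete conformal metric of curvature $-1$. From now on, lengths, distances and the area element $\ed A$ on such a surface refer to $h$.

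\begin{defn}
A holomorphic map $F$ from a Riemann surface to $\cp{N}$ \emph{satisfies $K\leq\kappa$} if $K_F\leq\kappa$ at every point where $\ed F\neq 0$.
\end{defn}

Constant maps satisfy this condition, and it is preserved by precomposition with holomorphic maps. It is also preserved by locally uniform limits. Indeed such a limit is a smooth limit, so Equation \eqref{eq:curv} converges wherever the limit has $\lambda>0$.

We need two known lemmas, whose short proofs we recall. The first is due to Calabi \cite{calabi53} and the second to Brody \cite{brody} and Zalcman \cite{zalcman}.

\begin{lem}\label{lem:flat}
No holomorphic immersion of a disc into $\cp{N}$ has $\lambda\equiv 1$.
\end{lem}
\begin{proof}
Take the disc to be small and centered at $0$. By \eqref{eq:metric} the function $\log|f|^2-|z|^2$ would be harmonic. After multiplying $f$ by a nowhere zero holomorphic function we would have $|f|^2=e^{|z|^2}$. Applying $\partial_z^j\partial_{\bar z}^k$ at $0$ shows that $f(0),f'(0),f''(0),\ldots$ are nonzero and mutually orthogonal. This is impossible in $\C^{N+1}$.
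\end{proof}

\begin{lem}\label{lem:rescale}
Let $F_j:\D\to\cp{N}$ be holomorphic maps with $\lambda_j(0)\to\infty$. After precomposition with affine maps, a subsequence converges locally uniformly on $\C$ to a holomorphic map $G:\C\to\cp{N}$ with $\lambda_G\leq\lambda_G(0)=1$.
\end{lem}
\begin{proof}
Let $M_j$ be the maximum of $(\frac12-|z|)\lambda_j(z)^{1/2}$ on $|z|\leq\frac12$, attained at $z_j$. Then $M_j\to\infty$. The map $z\mapsto F_j(z_j+\lambda_j(z_j)^{-1/2}z)$ is defined for $|z|<M_j$. Its conformal factor equals $1$ at the origin and is at most $(1-|z|/M_j)^{-2}$. The Arzel\`a--Ascoli theorem gives the limit.
\end{proof}

\begin{prop}\label{prop:schwarz}
For each $N$ there are constants $\kappa_N>0$ and $C_N>0$ with the following properties.
\begin{itemize}
\item Every holomorphic map $\C\to\cp{N}$ satisfying $K\leq\kappa_N$ is constant.
\item If $X$ is covered by $\D$ and $F:X\to\cp{N}$ is a holomorphic map satisfying $K\leq\kappa_N$, then $F^*\FS\leq C_N\,h$.
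\end{itemize}
\end{prop}
\begin{proof}
Suppose that for each $j$ there is a nonconstant $F_j:\C\to\cp{N}$ satisfying $K\leq 1/j$. An affine change of variable makes $\lambda_j(0)\geq j$. The limit $G$ given by Lemma \ref{lem:rescale} satisfies $K\leq 0$. By \eqref{eq:curv}, $\log\lambda_G$ is subharmonic near $0$, and it has a maximum at $0$. Hence $\lambda_G\equiv 1$ near $0$, contrary to Lemma \ref{lem:flat}. This gives $\kappa_N$.

Now $\lambda(0)$ is bounded over all holomorphic maps $\D\to\cp{N}$ satisfying $K\leq\kappa_N$. Otherwise Lemma \ref{lem:rescale} would contradict the first statement. The second statement follows by composing $F$ with a covering $\D\to X$ that sends $0$ to any given point.
\end{proof}

The constants $\kappa_N$ and $C_N$ are fixed from here on.

\section{Punctured spheres and tori}\label{sec:punctured}
Let $X$ be a hyperbolic Riemann surface of finite area. It is the complement of a finite set in a closed Riemann surface $\overline X$, whose genus is called the genus of $X$. The limits that arise in Section \ref{sec:degree} are defined on such surfaces. They take values in $\cp{N}$ or, after a blow-up, in $\C^N$. We rule out both kinds now.

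\begin{lem}\label{lem:liouville}
Suppose that $X$ has finite area and genus at most one, and let $x\in X$.
\begin{itemize}
\item Every holomorphic map $G:X\to\cp{N}$ satisfying $K\leq\kappa_N$ is constant.
\item Every holomorphic map $G:X\to\C^N$ with $|\ed G|_h(y)=O(e^{\dist(x,y)})$ is constant.
\end{itemize}
\end{lem}
\begin{proof}
In the first case $G$ has finite area by Proposition \ref{prop:schwarz}. A holomorphic map of finite area from a punctured disc to $\cp{N}$ extends over the puncture (\cite{ms}, Theorem 4.1.2). Thus $G$ extends to $\overline X$, and by continuity the extension satisfies $K\leq\kappa_N$. Since $\overline X$ is a sphere or a torus, there is a nonconstant holomorphic map $\C\to\overline X$. Its composition with $G$ is constant by Proposition \ref{prop:schwarz}, so $G$ is constant.

In the second case write a neighborhood of a puncture as
\[
\{\Im\zeta>1\}/(\zeta\sim\zeta+1),\qquad h=|\ed\zeta|^2/(\Im\zeta)^2 .
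\]
There $\dist(x,\zeta)\leq\log\Im\zeta+O(1)$, so $\ed G/\ed\zeta$ is bounded. In the coordinate $q=e^{2\pi i\zeta}$ this gives $|G|=O(\log(1/|q|))$, and the singularity at $q=0$ is removable. Hence $G$ extends holomorphically to $\overline X$ and is constant.
\end{proof}

\section{The degree}\label{sec:degree}
Let $\Sigma$ be a closed Riemann surface of genus at least two.

\begin{defn}
An \emph{$\epsilon$-decomposition} of $\Sigma$ is a collection, possibly empty, of disjoint simple closed geodesics of length at most $\epsilon$. Its \emph{pieces} are the connected bordered surfaces obtained by cutting along them. A piece is \emph{$k$-small} if it has genus at most one and at most $k$ boundary circles. The disjoint union of the pieces that are not $k$-small is denoted by $\Sigma_+$.
\end{defn}

By the Gauss--Bonnet theorem, $\Sigma_+$ has area $2\pi|\chi(\Sigma_+)|$ and a $k$-small piece has area at most $2\pi k$.

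\begin{thm}\label{thm:degree}
For all $N,k\geq 1$ there is an $\epsilon=\epsilon(N,k)>0$ with the following property. If $\Sigma$ is a closed Riemann surface of genus at least two with an $\epsilon$-decomposition, then every holomorphic map $F:\Sigma\to\cp{N}$ satisfying $K\leq\kappa_N$ has
\[
\deg F\leq 4C_N\,|\chi(\Sigma_+)| .
\]
In particular, if all the pieces are $k$-small then $F$ is constant.
\end{thm}

We prove this by comparing the area density of $F$ with a weighted average of itself. Write $\Sigma=\D/\Gamma$ and $F^*\FS=E\,h$, and regard $E$ also as a $\Gamma$-invariant function on $\D$. Define
\[
w(x,y)=\frac{3}{2\pi}\,e^{-2\dist(x,y)},\qquad
\overline E(x)=\int_{\D}w(x,y)E(y)\,\ed A(y)\qquad(x,y\in\D).
\]
The function $w(x,\cdot)$ has integral one, because $\int_0^\infty e^{-2r}\sinh r\,\ed r=\frac13$. The average $\overline E$ is $\Gamma$-invariant and so descends to $\Sigma$.

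\begin{lem}\label{lem:average}
$\int_\Sigma\overline E\,\ed A=\int_\Sigma E\,\ed A=\pi\deg F$.
\end{lem}
\begin{proof}
This is the usual unfolding, or mass transport, identity. If $\Omega$ is a fundamental domain for $\Gamma$, then
\[
\int_\Sigma\overline E\,\ed A=\sum_{\gamma\in\Gamma}\int_\Omega\int_\Omega w(x,\gamma y)E(y)\,\ed A(y)\,\ed A(x).
\]
Use $w(x,\gamma y)=w(y,\gamma^{-1}x)$, and carry out the sum over $\gamma$ and the integral in $x$ first.
\end{proof}

\begin{lem}\label{lem:key}
There is an $\epsilon=\epsilon(N,k)>0$ such that, under the hypotheses of Theorem \ref{thm:degree}, $E\leq\frac12\overline E$ at every point of every $k$-small piece.
\end{lem}
\begin{proof}
Suppose not. Then there are surfaces $\Sigma_j$ with $\epsilon_j$-decompositions, where $\epsilon_j\to 0$, holomorphic maps $F_j:\Sigma_j\to\cp{N}$ satisfying $K\leq\kappa_N$, and points $x_j$ in $k$-small pieces $P_j$, such that $E_j(x_j)>\frac12\overline E_j(x_j)$. No bound on the genus of $\Sigma_j$ is assumed. We pass to subsequences without changing notation.

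Write $\Sigma_j=\D/\Gamma_j$ with $0$ lying over $x_j$, and lift $F_j$ to $\D$. After a unitary transformation, $F_j(0)=[1:0:\cdots:0]$. Put $t_j=E_j(x_j)^{1/2}$. Then $t_j>0$ and
\begin{equation}\label{eq:weighted}
\int_{\D}w(0,y)E_j(y)\,\ed A(y)<2t_j^2 .
\end{equation}
Proposition \ref{prop:schwarz} gives $E_j\leq C_N$. We may therefore assume that $t_j\to t\geq 0$ and that $F_j$ converges locally uniformly on $\D$.

We first construct a nonconstant limit $G$. If $t>0$, let $G_j=F_j$ and $G=\lim G_j$. Then $G:\D\to\cp{N}$ satisfies $K\leq\kappa_N$, and $\ed G(0)\neq 0$.

If $t=0$, then \eqref{eq:weighted} shows that the limit of the $F_j$ is constant. On any compact subset of $\D$ we can then write $F_j=[1:f_j]$ for large $j$, where $f_j\to 0$ uniformly. Let $G_j=f_j/t_j$. In this affine chart the Fubini--Study metric equals the Euclidean metric at the origin. Hence $G_j(0)=0$, $|\ed G_j|_h(0)=1$, and by \eqref{eq:weighted}
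\[
\limsup_{j\to\infty}\int_B w(0,y)\,|\ed G_j|_h^2(y)\,\ed A(y)\leq 2
\]
for every compact $B\subset\D$. The derivatives $G_j'$ are thus locally bounded in $L^2$. So a subsequence of the $G_j$ converges locally uniformly to a holomorphic map $G:\D\to\C^N$ with
\[
|\ed G|_h(0)=1,\qquad \int_{\D}w(0,y)\,|\ed G|_h^2(y)\,\ed A(y)\leq 2 .
\]
Move a point $y$ to the origin by an automorphism of $\D$ and apply the mean value inequality to the derivative. This gives, with absolute constants $c$ and $c'$,
\begin{equation}\label{eq:growth}
|\ed G|_h^2(y)\leq c\int_{\dist(y,\cdot)<1}|\ed G|_h^2\,\ed A\leq c'e^{2\dist(0,y)} .
\end{equation}

Next we find the surface on which $G$ lives. In both cases $G_j\to G$ smoothly and $\ed G(0)\neq 0$. Hence for large $j$ the maps $G_j$ are injective on one fixed disc about $0$. Since $F_j$ is $\Gamma_j$-invariant, this disc contains no other point of the orbit $\Gamma_j\cdot 0$. The injectivity radius of $\Sigma_j$ at $x_j$ is therefore bounded below. The boundary geodesics of $P_j$ have length at most $\epsilon_j$, so the first part of Lemma \ref{lem:hyp} in the Appendix gives
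\begin{equation}\label{eq:far}
\dist(x_j,\partial P_j)\to\infty .
\end{equation}

Let $X=\D/\Gamma_\infty$, with base point $x$, be the limit supplied by the second part of Lemma \ref{lem:hyp}. Every element of $\Gamma_\infty$ is a limit of elements of $\Gamma_j$, so $G$ descends to $X$. Let $Y\subset X$ be a compact connected subsurface containing $x$. For large $j$ it embeds almost isometrically in $\Sigma_j$, with $x$ going to $x_j$. The image stays within a bounded distance of $x_j$, so by \eqref{eq:far} it eventually lies in the interior of $P_j$. Consequently $Y$ has genus at most one and area at most $2\pi k$. Such subsurfaces exhaust $X$, so $X$ has finite area and genus at most one.

Lemma \ref{lem:liouville} now shows that $G$ is constant: we use its first part if $t>0$, and its second part together with \eqref{eq:growth} if $t=0$. This contradicts $\ed G(0)\neq 0$.
\end{proof}

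\begin{proof}[Proof of Theorem \ref{thm:degree}]
Take $\epsilon$ from Lemma \ref{lem:key}. On $\Sigma_+$ we have $E\leq C_N$ by Proposition \ref{prop:schwarz}, and on the other pieces we have $E\leq\frac12\overline E$. Lemma \ref{lem:average} gives
\[
\pi\deg F\leq 2\pi C_N|\chi(\Sigma_+)|+\frac12\int_\Sigma\overline E\,\ed A
=2\pi C_N|\chi(\Sigma_+)|+\frac{\pi}{2}\deg F . \qedhere
\]
\end{proof}

\section{Riemann surfaces with no negatively curved superminimal immersion}\label{sec:main}
For each closed Riemann surface $\Sigma$ of genus $g$ and each $n\geq 2$, Caniato (\cite{can1}, Theorem 1.1) constructs families of linearly full branched superminimal immersions $\Sigma\to\s{2n}$. Their degrees $d$ are unbounded and their complex dimension is $2d+n^2(1-g)$, so that necessarily $d\geq n^2(g-1)/2$. His Conjecture 1.3 asserts that for $n\geq 3$, for all sufficiently large $g$, and for every $\Sigma$ of genus $g$, these families can be chosen so that some member $\phi$ has $K_\phi<0$ away from its branch points.

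\begin{thm}\label{thm:main}
For each $n\geq 2$ there are constants $c_n,A_n>0$, and for each $k\geq 1$ there is an $\epsilon_{n,k}\in(0,1]$, with the following properties. Let $\Sigma$ be a closed Riemann surface of genus at least two with an $\epsilon_{n,k}$-decomposition, and let $\phi:\Sigma\to\s{2n}$ be a linearly full branched superminimal immersion.
\begin{itemize}
\item If $K_\phi\leq c_n$ away from the branch points, then $\deg\phi\leq A_n|\chi(\Sigma_+)|$.
\item If all the pieces are $k$-small, then $K_\phi>c_n$ at some point that is not a branch point.
\end{itemize}
\end{thm}
\begin{proof}
With $N=N_n$, put $c_n=\kappa_N/2$, $A_n=2C_N$ and $\epsilon_{n,k}=\min\{1,\epsilon(N,k)\}$. If $K_\phi\leq c_n$, then by Lemma \ref{lem:twistor} the twistor lift $F:\Sigma\to\cp{N}$ satisfies $K\leq\kappa_N$. Theorem \ref{thm:degree} and Equation \eqref{eq:degrees} give the first statement. The second follows because $F$ is nonconstant and so has positive degree.
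\end{proof}

\begin{cor}\label{cor:false}
For every $n\geq 3$ and every $g\geq 2$ there is a nonempty open subset of the moduli space of genus $g$ whose members admit no linearly full branched superminimal immersion into $\s{2n}$ with $K_\phi\leq 0$ away from the branch points. Hence Conjecture 1.3 of \cite{can1} is false for every $n\geq 3$.
\end{cor}
\begin{proof}
A pair of pants is $3$-small. Fenchel--Nielsen coordinates show that the surfaces having a pants decomposition with all lengths less than $\epsilon_{n,3}$ form a nonempty open set. Apply the second part of Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
The counterexamples need not degenerate as $g\to\infty$. Give all $3g-3$ curves of a pants decomposition the length $\epsilon_{n,3}$, with arbitrary twists. A shorter primitive closed geodesic would be simple and disjoint from all of them, by the third part of Lemma \ref{lem:hyp}, and there is no such geodesic. So the systole equals $\epsilon_{n,3}$ in every genus.

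Nor is it necessary that every piece be small. By the first part of Theorem \ref{thm:main}, no family of the conjectured dimension has a negatively curved member once $|\chi(\Sigma_+)|<n^2|\chi(\Sigma)|/(4A_n)$. Thus a fixed positive fraction of the surface may have arbitrary geometry.
\end{rem}

Counterexamples can also be written down as algebraic curves.

\begin{cor}
Let $0<t\leq\exp(-4\pi^2/\epsilon_{n,3})$. For every $g\geq 2$, each linearly full branched superminimal immersion into $\s{2n}$ of the hyperelliptic curve
\[
y^2=(x-t)(x-t^2)\cdots(x-t^{2g+2})
\]
has a regular point at which $K_\phi>c_n$.
\end{cor}
\begin{proof}
Consider the preimages of the circles $|x|=t^{j+1/2}$ for $2\leq j\leq 2g$. The annulus between two consecutive circles contains one branch value, so its preimage is a pair of pants. The two remaining discs each contain two branch values, so their preimages are annuli. Omitting one boundary curve of each of these two annuli leaves a pants decomposition.

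Each of its curves is the core of an annulus that covers $\{t^{j+1}<|x|<t^j\}$ with degree one or two. In the complete hyperbolic metric of that annulus, the core has length at most $4\pi^2/\log(1/t)\leq\epsilon_{n,3}$. By the Schwarz--Pick lemma the same bound holds in the closed surface. The geodesic representatives therefore form an $\epsilon_{n,3}$-decomposition into pairs of pants, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Surfaces without short geodesics}\label{sec:thick}
By Tian's theorem \cite{tian}, every closed Riemann surface of genus at least two has a negatively curved holomorphic embedding into some $\cp{N}$. So the dependence of $\epsilon$ on $N$ in Theorem \ref{thm:degree} cannot be removed. Tian's embeddings use complete linear systems, whose dimension grows with the genus. We now show that a lower bound on the systole is enough to bound $N$. The proof groups peak sections by the coloring device of Donaldson \cite{donaldson}.

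\begin{prop}\label{prop:thick}
For each $\epsilon>0$ there is an $N$ such that every closed Riemann surface of genus at least two and systole at least $\epsilon$ admits a holomorphic immersion into $\cp{N}$ with negative curvature.
\end{prop}
\begin{proof}
We may assume $\epsilon\leq 1$. Write $\Sigma=\D/\Gamma$. An integer $m\geq 2$ and a number $0<\delta<\epsilon/4$ will be chosen in that order, depending only on $\epsilon$.

Give $m$-differentials on $\D$ the invariant Hermitian norm $\|f\,\ed z^m\|=|f|(1-|z|^2)^m$. For $p\in\D$ let $s_p=a_p^*(\ed z^m)$, where $a_p$ is an automorphism of $\D$ taking $p$ to $0$. We choose these so that $a_{\gamma p}=a_p\circ\gamma^{-1}$ for $\gamma\in\Gamma$. Up to a constant of modulus one, $s_p=(1-|p|^2)^m(1-\bar pz)^{-2m}\ed z^m$. It follows that
\[
\|s_p(z)\|=\cosh\bigl(\tfrac12\dist(z,p)\bigr)^{-2m},\qquad
\int_{\D}\|s_p(z)\|^2\,\ed A(p)=I_m:=\frac{4\pi}{2m-1} .
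\]
The same formula shows that the covariant derivatives of $\langle s_p,s_q\rangle$ of order at most four are bounded at $z$ by $c\,m^4\|s_p(z)\|\,\|s_q(z)\|$, with $c$ absolute. By invariance it is enough to check this at $z=0$.

Take a maximal $\delta$-separated subset of $\Sigma$ and let $S\subset\D$ be its preimage. The Voronoi cell of $p\in S$ lies within distance $\delta$ of $p$; call its area $v_p$. By comparing areas, each point of the separated set has at most $N=N(\epsilon,\delta)$ others within distance $\epsilon$. So we can color the set with colors $0,\ldots,N$ in such a way that points of one color are at least $\epsilon$ apart. Since the systole is at least $\epsilon$, the preimage $S_i\subset S$ of each color class is $\epsilon$-separated.

Put $b_p(z)=\cosh(\frac12\dist(z,p))^{-4}$. This function of $p$ is integrable, and it changes by a bounded factor on balls of radius one. Hence
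\begin{equation}\label{eq:sums}
\sum_{q\in S_i}b_q(z)\leq c_\epsilon,\qquad \sum_{p\in S}v_p\,b_p(z)\leq c ,
\end{equation}
where here and below subscripts indicate what the constants depend on. In particular the series $\sigma_i=\sum_{p\in S_i}\sqrt{v_p}\,s_p$ converge to holomorphic $m$-differentials on $\Sigma$. Write
\[
\rho=\sum_{i=0}^N\|\sigma_i\|^2=\rho_0+\rho_1,\qquad \rho_0=\sum_{p\in S}v_p\|s_p\|^2 .
\]

The term $\rho_1$ is the sum of $\sqrt{v_pv_q}\,\langle s_p,s_q\rangle$ over ordered pairs $p\neq q$ of the same color. One point of such a pair is at distance at least $\epsilon/2$ from $z$, so
\[
\|s_p(z)\|\,\|s_q(z)\|\leq\cosh(\epsilon/4)^{4-2m}\,b_p(z)\,b_q(z).
\]
Using $2\sqrt{v_pv_q}\leq v_p+v_q$ and \eqref{eq:sums}, we find
\[
\|\rho_1\|_{C^4}\leq c_\epsilon\,m^4\cosh(\epsilon/4)^{-2m}.
\]

The term $\rho_0$ is a Riemann sum for $I_m$. Every covariant derivative of $\cosh\dist(z,p)$ is $O(\cosh\dist(z,p))$, as one sees in the hyperboloid model. So the derivatives of $\|s_p(z)\|^2$ of order at most four in $z$ and one in $p$ are bounded by $c_m b_p(z)$. Therefore
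\[
\|\rho_0-I_m\|_{C^4}\leq c_m\,\delta .
\]

Given $\eta>0$, we can now choose $m$ and then $\delta$ so that $\|\rho/I_m-1\|_{C^4}\leq\eta$. For $\eta<1$ the map $F=[\sigma_0:\cdots:\sigma_N]$ is defined on all of $\Sigma$, and \eqref{eq:metric} gives
\[
F^*\FS=E\,h,\qquad E=\frac m2+\frac14\Delta_h\log\rho .
\]
If $\eta$ is a sufficiently small absolute constant, then $E>0$ and $|\Delta_h\log E|<2$. Thus $F$ is an immersion with $K_F=-E^{-1}(1+\frac12\Delta_h\log E)<0$.
\end{proof}

\begin{rem}
Let $N(\Sigma)$ be the least dimension of a projective space into which $\Sigma$ immerses holomorphically with negative curvature. By Proposition \ref{prop:thick}, $N(\Sigma)$ is bounded in terms of the systole alone. By Theorem \ref{thm:degree}, it tends to infinity as all the lengths in a pants decomposition tend to zero, uniformly in the genus. The curves of Proposition \ref{prop:thick} are not constructed as twistor lifts, so they do not provide superminimal surfaces.
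\end{rem}

\appendix
\section{Hyperbolic surfaces}\label{sec:hyp}
The following standard facts were used above.

\begin{lem}\label{lem:hyp}
\mbox{}
\begin{itemize}
\item If a point of a closed hyperbolic surface is at distance $R$ from a closed geodesic of length $\ell$, then the injectivity radius $r$ at that point satisfies $\sinh r\leq\cosh R\,\sinh(\ell/2)$.
\item Let $\Sigma_j=\D/\Gamma_j$ be hyperbolic surfaces whose injectivity radii at the images $x_j$ of $0$ are bounded below. After passing to a subsequence, there is a discrete torsion-free group $\Gamma_\infty\subset{\rm Aut}(\D)$ each of whose elements is the limit of a sequence $\gamma_j\in\Gamma_j$, and which has the following property. If $x\in\D/\Gamma_\infty$ is the image of $0$ and $Y$ is a compact connected subsurface containing $x$, then for large $j$ there are smooth embeddings $(Y,x)\to(\Sigma_j,x_j)$ whose induced metrics converge uniformly to the metric of $Y$.
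\item On a closed hyperbolic surface, the primitive closed geodesics of length at most $2\operatorname{arcsinh}1$ are simple and pairwise disjoint.
\end{itemize}
\end{lem}

The first statement follows from the formula $\sinh(D/2)=\cosh R\,\sinh(\ell/2)$ for the displacement $D$ of a point at distance $R$ from the axis of a translation of length $\ell$. The second is compactness in the geometric topology (\cite{bp}, Section E.1). The third is a consequence of the collar theorem (\cite{buser}, Chapter 4).

\begin{thebibliography}{99}
\bibitem{alrt} M.~Ancona, F.~Labourie, A.~Roig-Sanchis and J.~Toulisse, \emph{Minimal surfaces with negative curvature in large dimensional spheres}, preprint, 2025.
\bibitem{barbosa} J.~L.~M.~Barbosa, \emph{On minimal immersions of $S^2$ into $S^{2m}$}, Trans. Amer. Math. Soc. \textbf{210} (1975), 75--106.
\bibitem{bp} R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.
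\bibitem{brody} R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.
\bibitem{bryant} R.~L.~Bryant, \emph{Conformal and minimal immersions of compact surfaces into the $4$-sphere}, J. Differential Geom. \textbf{17} (1982), 455--473.
\bibitem{buser} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem{calabi53} E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.
\bibitem{calabi67} E.~Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.
\bibitem{can1} R.~Caniato, \emph{High-dimensional families of minimal surfaces of arbitrary genus in round spheres}, arXiv:2609.09016.
\bibitem{can2} R.~Caniato, \emph{Negatively curved minimal surfaces in the round four-sphere}, arXiv:2610.12238.
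\bibitem{donaldson} S.~K.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.
\bibitem{hano} J.~Hano, \emph{Conformal immersions of compact Riemann surfaces into the $2n$-sphere $(n\geq 2)$}, Nagoya Math. J. \textbf{141} (1996), 79--105.
\bibitem{ms} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.
\bibitem{mohsen} J.-P.~Mohsen, \emph{Construction of negatively curved complete intersections}, arXiv:1805.10411.
\bibitem{tian} G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.
\bibitem{yau} S.-T.~Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982, 669--706.
\bibitem{zalcman} L.~Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.
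\end{thebibliography}
\end{document}
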